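\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[left=0.9in,right=0.9in,top=0.9in,bottom=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cont}{{\mathfrak c}}
\def\kal#1{\mathcal{K}_{#1}}
\def\lkal#1{l\mathcal{K}_{#1}}
\def\hull#1{\left\langle{#1}\right\rangle}
\def\rhull#1{\hull{#1}_\R}

\title[Direct sums and products without topological independence]{Direct sums and products in topological groups without topological independence}
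\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dikranjan, Shakhmatov and Sp\v{e}v\'ak characterized the abelian topological groups containing a direct product (direct sum) of $\kappa$-many non-trivial groups by the presence of a set of size $\kappa$ which is both absolutely (Cauchy) summable and topologically independent. We show that, for infinite $\kappa$, the second condition can be deleted precisely when $\kappa>\cont$. We prove that: (1) every absolutely Cauchy summable set $A$ of non-zero elements is a union of at most $\cont$ topologically independent sets, one of which has size $|A|$ when $|A|>\cont$; (2) for every infinite $\kappa\le\cont$ there is a complete group, Polish for $\kappa=\omega$, which has an absolutely summable set of size $\kappa$ but contains neither a product of two non-trivial groups nor a non-trivial precompact subgroup; (3) every linearly independent, absolutely Cauchy summable subset of a topological vector space is a union of two sets, each spanning a Tychonoff direct sum of lines. We also answer a question of the same authors by showing that the span of the whole set need not be such a sum.
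\end{abstract}

\maketitle

We write $\omega$ for the least infinite cardinal, $\cont$ for the cardinality of $\R$, $\T$ for the circle group $\R/\Z$ and $\Z_p$ for the compact group of $p$-adic integers. The subgroup generated by a set $A$ is $\hull{A}$, and its real linear span is $\rhull{A}$. Direct products carry the Tychonoff topology, and direct sums, such as $\R^{(I)}\subseteq\R^I$, are regarded as their topological subgroups. The $i$th unit vector is $e_i$. The least size of a base of neighbourhoods of $0$ in a topological group $H$ is denoted by $\chi(H)$. The phrase ``$G$ contains $H$'' means that some subgroup of $G$ is topologically isomorphic to $H$.

{\bf Groups are abelian, and topological groups and vector spaces are Hausdorff.}

\section{Introduction}

The following three notions come from \cite{DSS}. A subset $A$ of a topological group $G$ is
\begin{itemize}
\item {\em absolutely Cauchy summable\/} if each neighbourhood of $0$ contains $\hull{A\setminus F}$ for some finite $F\subseteq A$;
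\item {\em absolutely summable\/} if the net of finite partial sums of $\sum_{a\in A}z_aa$ converges in $G$ for every choice of integers $z_a$;
\item {\em topologically independent\/} if $0\notin A$ and, given a neighbourhood $W$ of $0$, there is a neighbourhood $U$ of $0$ such that all terms of a finite integer combination $\sum_{a\in F}z_aa$, $F\subseteq A$, lie in $W$ as soon as its value lies in $U$.
\end{itemize}
All three properties pass to subsets. We collect the results of Dikranjan, Shakhmatov and Sp\v{e}v\'ak that are used throughout; item (ii) is their main theorem.

\begin{fact}\label{DSS:fact}
Let $G$ be a topological group.
\begin{itemize}
\item[(i)] For $A\subseteq G\setminus\{0\}$, the summation map $\bigoplus_{a\in A}\hull{a}\to G$, called the {\em Kalton map\/}, is a topologically isomorphic embedding exactly when $A$ is absolutely Cauchy summable and topologically independent \cite[Theorem 5.1]{DSS}.
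\item[(ii)] $G$ contains a direct sum (direct product) of $\kappa$-many non-trivial groups exactly when it has a topologically independent, absolutely Cauchy summable (absolutely summable) set of size $\kappa$ \cite[Corollaries 5.2 and 7.3]{DSS}.
\item[(iii)] Absolute summability implies absolute Cauchy summability, is equivalent to it in complete groups, and is preserved by continuous homomorphisms. A set formed by choosing one element from each factor of a direct product is absolutely summable \cite[Lemmas 6.2, 6.3 and Proposition 6.5]{DSS}.
\end{itemize}
\end{fact}

Sp\v{e}v\'ak later showed that absolute Cauchy summability is redundant in (i) for precompact groups \cite{Sp1} and, more generally, for subgroups of powers of $\mathbb{C}^\times$ \cite{Sp2}. This paper is about the other hypothesis.

\begin{question}\label{main:question}
For which infinite cardinals $\kappa$ can topological independence be omitted from Fact \ref{DSS:fact}~(ii)?
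\end{question}

The earlier results on this question known to us concern $\kappa=\omega$. An infinite absolutely Cauchy summable set has a countably infinite topologically independent subset if its elements generate discrete subgroups \cite[Theorem 5.4]{DSS}. On the other hand, $\Z_p$ has an infinite absolutely summable set and contains no product of two non-trivial groups \cite[Remark 5.3]{DSS}.

We give a complete answer, in ZFC: {\em topological independence can be omitted if and only if $\kappa>\cont$\/}; see Theorem \ref{threshold}.

The positive half rests on two decomposition theorems for families of subgroups, prepared in Section \ref{sec:control} and proved in Section \ref{sec:decomposition}. For cyclic subgroups they say the following (Corollary \ref{sets}). Let $A\subseteq G\setminus\{0\}$ be absolutely Cauchy summable, and let $\lambda$ be an infinite cardinal with $\chi(\hull{a})\le\lambda$ for all $a\in A$; one can always take $\lambda=\cont$. Then $A$ is a union of $\lambda$ topologically independent sets, one of which has size $|A|$ if $|A|>\lambda$. If all subsets of $A$ of size less than $\lambda$ are topologically independent, then {\em two\/} sets suffice.

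The negative half is proved in Section \ref{sec:examples}. For each infinite $\kappa\le\cont$ we construct a complete group and a precompact group that have absolutely summable sets of size $\kappa$ and contain no product of two non-trivial groups. The complete example is of interest even for $\kappa=\omega$. Bessaga, Pe\l czy\'nski and Rolewicz \cite{BPR} found a copy of $\R^\N$ in every complete metric vector space whose neighbourhoods of $0$ all contain lines. The natural analogue for groups would say that a complete metric group with small subgroups contains either an infinite product of non-trivial groups or some $\Z_p$. This is true when every cyclic subgroup is discrete or precompact (Theorem \ref{dichotomy} and Remark \ref{BPR:remark}), but it fails for Polish groups in general (Theorem \ref{complete:example}).

Section \ref{sec:tvs} treats topological vector spaces. By \cite[Theorem 10.4]{DSS}, an infinite absolutely Cauchy summable set $A$ has a countable subset spanning a copy of $\R^{(\N)}$. Theorem \ref{tvs:decomposition} covers all of $A$ by countably many sets spanning direct sums of lines, and by two if $A$ is linearly independent. Hence the characterizations of spaces containing $\R^{(\N)}$ or $\R^\N$ in \cite[Theorems 11.1 and 11.4]{DSS} hold for all infinite cardinals. Of the two questions on vector spaces posed in \cite{DSS}, Question 10.6 was answered by Perneck\'a and Sp\v{e}v\'ak \cite{PS}. The other, Question 9.8, asks whether $\rhull{A}$ itself must be isomorphic to some $\R^{(I)}$. By Theorem \ref{span}, the answer is positive for countable sets and negative in every uncountable cardinality.

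\section{Families of subgroups and a criterion for the Kalton map to be an embedding}
\label{sec:control}

In order to handle cyclic groups and lines at the same time, we work with arbitrary subgroups.

\begin{definition}
Let $\{H_i:i\in I\}$ be a family of subgroups of a topological group $G$. For $J\subseteq I$ put $S_J=\bigoplus_{i\in J}H_i\subseteq S_I$, and define the {\em Kalton map\/} $\kal{J}:S_J\to G$ by $\kal{J}(x)=\sum_{i\in J}x_i$.
\begin{itemize}
\item[(i)] The family is {\em absolutely Cauchy summable\/} if each neighbourhood of $0$ in $G$ contains $\kal{I}(S_{I\setminus F})$ for some finite $F\subseteq I$.
\item[(ii)] A set $J\subseteq I$ is {\em direct\/} if $\kal{J}$ is a topologically isomorphic embedding.
\end{itemize}
\end{definition}

For the rest of this section, $\{H_i:i\in I\}$ is an absolutely Cauchy summable family of subgroups of $G$. Then $\kal{I}$ is continuous. Indeed, given a neighbourhood $V$ of $0$, take a finite $F$ with $\kal{I}(S_{I\setminus F})\subseteq V$. The set $\{x\in S_I:\sum_{i\in F}x_i\in V\}$ is a neighbourhood of $0$ which $\kal{I}$ maps into $V+V$.

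\begin{definition}
Let $i\in I$ and let $W$ be a neighbourhood of $0$ in $H_i$. A finite set $P\subseteq I$ {\em controls\/} the pair $(i,W)$ if there is a neighbourhood $V$ of $0$ in $G$ such that, for every $x\in S_I$,
\begin{equation}\label{eq:control}
\kal{I}(x)\in V\ \text{ and }\ x_j\in V\text{ for all }j\in P\quad\text{imply}\quad x_i\in W.
\end{equation}
\end{definition}

\begin{lemma}\label{control}
If $D\subseteq I$ is direct, $i\in D$ and $W$ is a neighbourhood of $0$ in $H_i$, then some finite set $P\subseteq I\setminus D$ controls $(i,W)$.
\end{lemma}

\begin{proof}
Since $D$ is direct, there is a neighbourhood $U$ of $0$ in $G$ such that $y_i\in W$ for every $y\in S_D$ with $\kal{D}(y)\in U$. Choose a symmetric neighbourhood $U'$ of $0$ with $U'+U'\subseteq U$ and a finite $F\subseteq I$ with $\kal{I}(S_{I\setminus F})\subseteq U'$. Put $P=F\setminus D$, and let $V$ be a symmetric neighbourhood of $0$ such that the sum of $|P|+1$ copies of $V$ lies in $U'$.

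Suppose that $x\in S_I$ satisfies the premise of \eqref{eq:control}, and let $y\in S_D$ be its restriction to $D$. Then
$$
\kal{D}(y)=\Bigl(\kal{I}(x)-\sum_{j\in P}x_j\Bigr)-\sum_{j\notin D\cup F}x_j\in U'+U'\subseteq U,
$$
so $x_i=y_i\in W$.
\end{proof}

The next lemma shows that a controlling set may meet the set we want to be direct, as long as it does so only in earlier elements. It is a transfinite form of the induction in the proof of \cite[Theorem 9.7]{DSS}.

\begin{lemma}\label{criterion}
Let $J\subseteq I$, let $\rho$ be an ordinal-valued function on $J$, and let $\mathscr{B}_i$ be a base at $0$ of $H_i$ for $i\in J$. Suppose that each pair $(i,W)$ with $i\in J$ and $W\in\mathscr{B}_i$ is controlled by a finite set $P$ such that $\rho(j)<\rho(i)$ for all $j\in P\cap J$. Then $J$ is direct.
\end{lemma}

\begin{proof}
Let $\sigma$ be the group topology on $S_J$, not yet known to be Hausdorff, formed by the preimages under $\kal{J}$ of open subsets of $G$. We prove by induction on $\rho(i)$ that the projection $x\mapsto x_i$ is $\sigma$-continuous for each $i\in J$. Given $W\in\mathscr{B}_i$, take $P$ as in the hypothesis and $V$ as in \eqref{eq:control}. By the inductive assumption,
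$$
O=\{x\in S_J:\kal{J}(x)\in V\text{ and }x_j\in V\text{ for all }j\in P\cap J\}
$$
is a $\sigma$-neighbourhood of $0$. If $x\in O$, then also $x_j=0\in V$ for $j\in P\setminus J$, so $x_i\in W$ by \eqref{eq:control}. This completes the induction.

It follows that $\sigma$ is finer than the Tychonoff topology of $S_J$. It is also coarser, because $\kal{J}$ is continuous. Thus the two topologies coincide. In particular, $\sigma$ is Hausdorff, so $\kal{J}$ is injective and hence an embedding.
\end{proof}

\section{Decompositions of absolutely Cauchy summable sets}
\label{sec:decomposition}

We start with a standard closure argument.

\begin{lemma}\label{blocks}
Let $\lambda$ be an infinite cardinal, and let $f(i)$ be a subset of $I$ of size at most $\lambda$ for every $i\in I$. Then there are an ordinal $\delta$ and a partition $\{I_\alpha:\alpha<\delta\}$ of $I$ into non-empty sets of size at most $\lambda$ such that $f(i)\subseteq\bigcup_{\beta\le\alpha}I_\beta$ whenever $i\in I_\alpha$.
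\end{lemma}

\begin{proof}
Suppose that the sets $I_\beta$, $\beta<\alpha$, have been defined and miss a point of $I$. The least set $X$ which contains this point and satisfies $f(i)\subseteq X$ for all $i\in X$ has size at most $\lambda$. Put $I_\alpha=X\setminus\bigcup_{\beta<\alpha}I_\beta$.
\end{proof}

\begin{theorem}\label{lambda:pieces}
Let $\lambda$ be an infinite cardinal, and let $\{H_i:i\in I\}$ be an absolutely Cauchy summable family of subgroups of a topological group with $\chi(H_i)\le\lambda$ for all $i\in I$. Then $I$ is a union of at most $\lambda$ direct sets. If $|I|>\lambda$, one of them can be taken to have size $|I|$.
\end{theorem}

\begin{proof}
Fix a base $\mathscr{B}_i$ at $0$ of each $H_i$ with $|\mathscr{B}_i|\le\lambda$. Singletons are direct, so Lemma \ref{control} provides, for $i\in I$ and $W\in\mathscr{B}_i$, a finite set $P(i,W)\subseteq I\setminus\{i\}$ controlling $(i,W)$. Apply Lemma \ref{blocks} to $f(i)=\bigcup_{W\in\mathscr{B}_i}P(i,W)$, and put $\rho(i)=\alpha$ for $i\in I_\alpha$.

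Choose a function $c:I\to\lambda$ whose restriction to each $I_\alpha$ is injective and takes the value $0$. Let $J_\nu=c^{-1}(\nu)$ for $\nu<\lambda$. If $i\in J_\nu$ and $j\in P(i,W)\cap J_\nu$, then $\rho(j)\le\rho(i)$ by the choice of the partition. Equality is impossible, as $j\ne i$ and $c(j)=c(i)$. Hence $J_\nu$ is direct by Lemma \ref{criterion}.

Finally, $J_0$ meets every $I_\alpha$, so $|I|\le|J_0|\cdot\lambda$. When $|I|>\lambda$, this gives $|J_0|=|I|$.
\end{proof}

\begin{remark}
Disjointification arguments are a familiar way to find large sets of coordinates on which an operator is an isomorphism; see \cite{Dr} on Rosenthal's theorem. Applied to the set mapping $f$ above, the free set theorems of Fodor \cite{Fo} and Hajnal \cite{Ha} would give $\lambda^+$ direct sets, and a direct set of full size when $|I|>\lambda^+$. It is Lemma \ref{criterion} that lowers $\lambda^+$ to $\lambda$.
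\end{remark}

The colouring in the next proof follows Bernstein's classical diagonal argument.

\begin{theorem}\label{two:pieces}
Under the assumptions of Theorem \ref{lambda:pieces}, suppose that every subset of $I$ of size less than $\lambda$ is direct. Then $I$ is a union of two direct sets.
\end{theorem}

\begin{proof}
Fix bases $\mathscr{B}_i$ as before. For $i\in I$ and $W\in\mathscr{B}_i$, we choose by recursion pairwise disjoint, possibly empty, finite sets $P_\gamma(i,W)$, $\gamma<\lambda$, each of which controls $(i,W)$. This is possible by Lemma \ref{control}, since at step $\gamma$ the set $D=\{i\}\cup\bigcup_{\beta<\gamma}P_\beta(i,W)$ has size less than $\lambda$ and so is direct. Apply Lemma \ref{blocks} to
$$
f(i)=\bigcup\{P_\gamma(i,W):W\in\mathscr{B}_i,\ \gamma<\lambda\},
$$
and put $\rho(i)=\alpha$ for $i\in I_\alpha$.

We colour each $I_\alpha$ separately with the colours $0$ and $1$. List the triples $(i,W,\varepsilon)$ with $i\in I_\alpha$, $W\in\mathscr{B}_i$ and $\varepsilon\in\{0,1\}$ in a sequence of order type at most $\lambda$. We treat them in turn, colouring finitely many points each time. When $(i,W,\varepsilon)$ is reached, fewer than $\lambda$ points of $I_\alpha$ have been coloured. By disjointness, some $P_\gamma(i,W)$ contains none of them. Call this set $Q(i,W,\varepsilon)$, and give all points of $Q(i,W,\varepsilon)\cap I_\alpha$ the colour $1-\varepsilon$. The points of $I_\alpha$ left at the end get the colour $0$.

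Let $J_\varepsilon$ be the set of all points of $I$ of colour $\varepsilon$. If $i\in J_\varepsilon\cap I_\alpha$ and $W\in\mathscr{B}_i$, then $Q(i,W,\varepsilon)$ controls $(i,W)$, lies in $\bigcup_{\beta\le\alpha}I_\beta$ and misses $J_\varepsilon\cap I_\alpha$. By Lemma \ref{criterion}, both $J_0$ and $J_1$ are direct.
\end{proof}

\begin{corollary}\label{sets}
Let $A$ be an absolutely Cauchy summable set of non-zero elements of a topological group, and let $\lambda$ be an infinite cardinal with $\chi(\hull{a})\le\lambda$ for all $a\in A$. Then:
\begin{itemize}
\item[(i)] $A$ is a union of at most $\lambda$ topologically independent sets;
\item[(ii)] if $|A|>\lambda$, then $A$ has a topologically independent subset of size $|A|$, which can be taken as one of the sets in {\rm(i)};
\item[(iii)] if all subsets of $A$ of size less than $\lambda$ are topologically independent, then $A$ is a union of two topologically independent sets.
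\end{itemize}
The assumption on $\lambda$ is always satisfied by $\lambda=\cont$.
\end{corollary}

\begin{proof}
The family $\{\hull{a}:a\in A\}$ is absolutely Cauchy summable. By Fact \ref{DSS:fact}~(i), its direct sets are the topologically independent subsets of $A$, so Theorems \ref{lambda:pieces} and \ref{two:pieces} apply. The last assertion holds because a cyclic group has at most $\cont$ subsets.
\end{proof}

\section{Absolutely summable sets in hereditarily indecomposable groups}
\label{sec:examples}

Call a topological group {\em hereditarily indecomposable\/} if it contains no product of two non-trivial topological groups. By Fact \ref{DSS:fact}~(i), a topologically independent subset of such a group has at most one element.

\begin{lemma}\label{HI}
Suppose that for all non-zero $x,y\in G$ there are nets $x_d\in\hull{x}$ and $y_d\in\hull{y}$ such that $x_d+y_d\to0$ and $x_d\not\to0$. Then $G$ is hereditarily indecomposable.
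\end{lemma}

\begin{proof}
If a subgroup of $G$ were the topological product of subgroups $H_1\ni x$ and $H_2\ni y$ with $x,y\ne0$, its continuous projection onto $H_1$ would send the null net $x_d+y_d$ to $x_d$.
\end{proof}

Our complete example is assembled from groups of $2$-adic Liouville-type numbers. Lacunary sequences have been used before to topologize $\Z$; see, for instance, \cite{Mar}. For an integer $k\ge2$ and $\xi\in\Z_2$, let
$$
r_k(\xi)=\min\{|m|:m\in\Z,\ \xi-m\in2^{k!}\Z_2\}
\quad\text{and}\quad
\ell_k(\xi)=\frac{\log_2(1+r_k(\xi))}{k!}.
$$
The value $\ell_k(\xi)$ depends only on $\xi$ modulo $2^{k!}$ and is zero on $2^{k!}\Z_2$. It lies in $[0,1]$, since $r_k(\xi)\le2^{k!-1}$. From $r_k(\xi\pm\eta)\le r_k(\xi)+r_k(\eta)$ we obtain
\begin{equation}\label{eq:ell}
\ell_k(\xi\pm\eta)\le\ell_k(\xi)+\ell_k(\eta)
\quad\text{and}\quad
\ell_k(2^d\xi)\le\ell_k(\xi)+\frac{d}{k!}\ \text{ for all integers }d\ge0.
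\end{equation}
For an infinite set $C\subseteq\{2,3,\dots\}$, define
$$
L_C=\Bigl\{\xi\in\Z_2:\lim_{k\in C,\ k\to\infty}\ell_k(\xi)=0\Bigr\}
\quad\text{and}\quad
\|\xi\|_C=|\xi|_2+\sup_{k\in C}\ell_k(\xi),
$$
where $|\cdot|_2$ is the $2$-adic absolute value. By \eqref{eq:ell}, $L_C$ is a group and $\|\xi-\eta\|_C$ is an invariant metric, with which we topologize it. Note that $\Z\subseteq L_C$ and that the inclusion $L_C\to\Z_2$ is continuous. For $\xi\in L_C$, the numbers
$$
\varepsilon^C_k(\xi)=\frac1{k+1}+\sup\{\ell_j(\xi):j\in C,\ j>k\}
$$
tend to $0$ as $k\to\infty$. Since $k!/j!\le1/(k+1)$ for $j>k$, it follows from \eqref{eq:ell} that
\begin{equation}\label{eq:tail}
\ell_j(2^d\xi)\le\varepsilon^C_k(\xi)\quad\text{whenever }j\in C,\ j>k\text{ and }0\le d\le k!.
\end{equation}

\begin{lemma}\label{LC}
\begin{itemize}
\item[(i)] $L_C$ is complete and separable.
\item[(ii)] If $\xi\in L_C$, $k\ge2$, $k\notin C$ and $(k-1)!\le d\le k!$, then $\|2^d\xi\|_C\le2^{-(k-1)!}+\varepsilon^C_k(\xi)$.
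\end{itemize}
\end{lemma}

\begin{proof}
(i) A Cauchy sequence $(\xi_n)$ in $L_C$ converges in $\Z_2$ to some $\xi$. Given $\varepsilon>0$, choose $n_0$ such that $\|\xi_n-\xi_m\|_C\le\varepsilon$ for $n,m\ge n_0$. Each $\ell_k$ is continuous on $\Z_2$, so $\ell_k(\xi_n-\xi)\le\varepsilon$ for all $k\in C$ and $n\ge n_0$. In particular, $\limsup_{k\in C}\ell_k(\xi)\le\varepsilon$. As $\varepsilon$ is arbitrary, $\xi\in L_C$ and $\|\xi_n-\xi\|_C\to0$.

Next, for $\xi\in L_C$ take integers $m_k\equiv\xi\pmod{2^{k!}}$ with $|m_k|\le2^{k!-1}$. Then $\ell_j(\xi-m_k)=0$ for $j\le k$, while $\ell_j(m_k)\le k!/j!$ for $j>k$. Hence $\|\xi-m_k\|_C\le2^{-k!}+\varepsilon^C_k(\xi)$, and $\Z$ is dense in $L_C$.

(ii) We have $|2^d\xi|_2\le2^{-(k-1)!}$ and $\ell_j(2^d\xi)=0$ for $j<k$. The index $k$ is not in $C$, and \eqref{eq:tail} handles $j>k$.
\end{proof}

Fix an infinite cardinal $\kappa\le\cont$. Let $\mathscr{S}$ be the family of all subsets of $\kappa$ with one or two elements, so that $|\mathscr{S}|=\kappa$. For $s\in\mathscr{S}$ and $x\in\Z_2^\kappa$, put $\varphi_s(x)=\sum_{\alpha\in s}x(\alpha)$. Then
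\begin{equation}\label{eq:common}
\text{for all non-zero }x,y\in\Z_2^\kappa\text{ there is }s\in\mathscr{S}\text{ with }\varphi_s(x)\ne0\text{ and }\varphi_s(y)\ne0.
\end{equation}
Indeed, if the supports of $x$ and $y$ meet, let $s$ consist of a common point. Otherwise let it consist of one point from each support.

\begin{theorem}\label{complete:example}
For every infinite cardinal $\kappa\le\cont$ there is a complete group $G$ of weight at most $\kappa$ such that:
\begin{itemize}
\item[(i)] there is a continuous monomorphism $\Z^\kappa\to G$, so $G$ has an absolutely summable set of size $\kappa$;
\item[(ii)] $G$ is hereditarily indecomposable;
\item[(iii)] $G$ has no non-trivial precompact subgroup.
\end{itemize}
For $\kappa=\omega$, the group $G$ is Polish.
\end{theorem}

\begin{proof}
As $\kappa\le\cont$, there are infinite sets $C_s\subseteq\{2,3,\dots\}$, $s\in\mathscr{S}$, with pairwise finite intersections. Let
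$$
G=\{x\in\Z_2^\kappa:\varphi_s(x)\in L_{C_s}\text{ for all }s\in\mathscr{S}\},
$$
with the topology induced by the monomorphism $x\mapsto(\varphi_s(x))_{s\in\mathscr{S}}$ into $\prod_{s\in\mathscr{S}}L_{C_s}$. Its image consists of those $(\xi_s)$ for which $\xi_{\{\alpha,\beta\}}=\xi_{\{\alpha\}}+\xi_{\{\beta\}}$ holds in $\Z_2$ for all $\alpha\ne\beta$. This set is closed, because the inclusions $L_{C_s}\to\Z_2$ are continuous. By Lemma \ref{LC}~(i), $G$ is complete, has weight at most $\kappa$, and is Polish if $\kappa=\omega$.

(i) On the power $\Z^\kappa$ of the discrete group $\Z$, each $\varphi_s$ is locally constant and integer-valued. Thus $\Z^\kappa\subseteq G$, and the inclusion is continuous. The unit vectors form an absolutely summable set by Fact \ref{DSS:fact}~(iii).

(ii) Let $x,y\in G$ be non-zero, and choose $s$ as in \eqref{eq:common}. Let $u$ and $v$ be the $2$-adic valuations of $\xi=\varphi_s(x)$ and $\eta=\varphi_s(y)$. From now on, $k$ ranges over those elements of $C_s$ for which $k!-1-\max\{u,v\}\ge(k-1)!$. This excludes only finitely many. Put
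$$
x_k=2^{k!-1-u}x\quad\text{and}\quad y_k=2^{k!-1-v}y.
$$
If $t\in\mathscr{S}\setminus\{s\}$, then $k\notin C_t$ for large $k$, so $\varphi_t(x_k)\to0$ and $\varphi_t(y_k)\to0$ in $L_{C_t}$ by Lemma \ref{LC}~(ii). For the remaining index $s$ we have
\begin{equation}\label{eq:half}
\varphi_s(x_k)\equiv\varphi_s(y_k)\equiv2^{k!-1}\pmod{2^{k!}}.
\end{equation}
Hence $\varphi_s(x_k+y_k)\in2^{k!}\Z_2$, and $\ell_j$ vanishes at this element for all $j\le k$. Together with \eqref{eq:ell} and \eqref{eq:tail}, this gives
$$
\|\varphi_s(x_k+y_k)\|_{C_s}\le2^{-k!}+\varepsilon^{C_s}_k(\xi)+\varepsilon^{C_s}_k(\eta)\to0.
$$
We have shown that $x_k+y_k\to0$ in $G$. On the other hand, \eqref{eq:half} yields $r_k(\varphi_s(x_k))=2^{k!-1}$, so
\begin{equation}\label{eq:large}
\|\varphi_s(x_k)\|_{C_s}\ge\ell_k(\varphi_s(x_k))\ge\frac{k!-1}{k!}\ge\frac12.
\end{equation}
Thus $x_k\not\to0$, and Lemma \ref{HI} applies.

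(iii) Let $x\in G$ be non-zero, and keep the above notation with $y=x$. If $k<k'$, then $\varphi_s(x_{k'})\in2^{(k'-1)!}\Z_2\subseteq2^{k!}\Z_2$. By \eqref{eq:large},
$$
\|\varphi_s(x_k)-\varphi_s(x_{k'})\|_{C_s}\ge\ell_k(\varphi_s(x_k))\ge\tfrac12.
$$
So the continuous homomorphic image $\varphi_s(\hull{x})$ is not precompact, and neither is $\hull{x}$.
\end{proof}

Precompact examples are easier to obtain. We use Kronecker's theorem in the following form: if $\{\theta_t:t\in T\}$ is an independent family of elements of infinite order in $\T$, then $(\theta_t)_{t\in T}$ generates a dense subgroup of $\T^T$. Such a family exists whenever $|T|\le\cont$.

\begin{proposition}\label{precompact:example}
For every infinite cardinal $\kappa\le\cont$ there is a hereditarily indecomposable precompact group having an absolutely summable set of size $\kappa$.
\end{proposition}

\begin{proof}
Choose an independent family $\{\theta_s:s\in\mathscr{S}\}$ of elements of infinite order in $\T$. Let $G$ be the group $\Z^\kappa$ with the topology induced by the monomorphism $x\mapsto(\varphi_s(x)\theta_s)_{s\in\mathscr{S}}$ into $\T^{\mathscr{S}}$. This topology is precompact and coarser than the product topology, so the unit vectors form an absolutely summable set in $G$.

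Given non-zero $x,y\in G$, take $s$ as in \eqref{eq:common}, and consider the non-zero integers $\xi=\varphi_s(x)$ and $\eta=\varphi_s(y)$. There is a net of integers $m_d$ with $m_d\theta_s\to\frac1{2\xi\eta}+\Z$ and $m_d\theta_t\to0$ for $t\ne s$. Put $x_d=m_d\eta x$ and $y_d=-m_d\xi y$. Then $\varphi_s(x_d+y_d)=0$, and for $t\ne s$ the element $\varphi_t(x_d+y_d)\theta_t$ is a fixed integer multiple of $m_d\theta_t$. Hence $x_d+y_d\to0$. Since $\varphi_s(x_d)\theta_s\to\frac12+\Z$, Lemma \ref{HI} finishes the proof.
\end{proof}

\begin{remark}
Theorem \ref{complete:example} with $\kappa=\lambda$ shows that items (i) and (ii) of Corollary \ref{sets} are optimal for every infinite $\lambda\le\cont$. Fewer than $\lambda$ sets need not suffice in (i), and $|A|>\lambda$ cannot be relaxed to $|A|\ge\lambda$ in (ii).
\end{remark}

For $\lambda=\omega$, item (iii) of Corollary \ref{sets} assumes that the groups $\hull{a}$ are metrizable and that all finite subsets of $A$ are topologically independent. The following sets, which are not finite unions of topologically independent sets, show that both assumptions are needed.

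\begin{example}
(i) {\em For every $n\ge1$, the metric group $\Z_p^n$ has an infinite absolutely Cauchy summable set whose topologically independent subsets are exactly those of size at most $n$.} Take the null sequence $p^k(1,k,\dots,k^{n-1})$, $k\ge1$. It is absolutely Cauchy summable because $\Z_p^n$ has a base of open subgroups. Any $n$ of its terms form a basis of $\Q_p^n$, so they are topologically independent. A topologically independent set of size $n+1$ would give, on passing to completions, an embedding of $\Z_p^{n+1}$ in $\Z_p^n$, which is impossible.

(ii) {\em There is an infinite absolutely Cauchy summable set whose topologically independent subsets are exactly the finite ones.} Choose independent elements $\theta_X\in\T$ of infinite order, indexed by the infinite sets $X\subseteq\N$. Give the group $\Z^{(\N)}$ the topology induced by the characters $x\mapsto(x_i-x_j)\theta_X$ with $i,j\in X$. They separate points, and each vanishes at all but at most two unit vectors. Hence $\{e_i:i\in\N\}$ is absolutely Cauchy summable.

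For a finite $F\subseteq\N$, the restrictions of these characters to $\Z^F$ generate the same group as the characters $x\mapsto x_i\theta_X$ with $i\in F\cap X$, as one sees by taking $j\in X\setminus F$. They therefore induce a product topology, so $\{e_i:i\in F\}$ is topologically independent. For an infinite $X$, take a net of integers $m_d$ with $m_d\theta_X\to\frac12+\Z$ and $m_d\theta_Y\to0$ for $Y\ne X$. The net $\sum_{i\in F}m_de_i$, indexed by the pairs $(d,F)$ with $F\subseteq X$ finite, converges to $0$, whereas $m_de_i\not\to0$ for $i\in X$. Thus $\{e_i:i\in X\}$ is not topologically independent.
\end{example}

\section{Direct sums and products in topological groups}

\begin{theorem}\label{criterion:groups}
Let $\omega\le\lambda<\kappa$, and let $G$ be a topological group with $\chi(\hull{g})\le\lambda$ for all $g\in G$. Then $G$ contains a direct sum (direct product) of $\kappa$-many non-trivial groups if and only if it has an absolutely Cauchy summable (absolutely summable) set of size $\kappa$.
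\end{theorem}

\begin{proof}
Remove $0$ from the set, and combine Corollary \ref{sets}~(ii) with Fact \ref{DSS:fact}~(ii).
\end{proof}

If the cyclic subgroups of $G$ are metrizable, as happens when $G$ has a base at $0$ consisting of subgroups, this covers every uncountable $\kappa$. For arbitrary groups we obtain the answer to Question \ref{main:question}.

\begin{theorem}\label{threshold}
For an infinite cardinal $\kappa$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\kappa>\cont$;
\item[(ii)] every absolutely Cauchy summable set of size $\kappa$ has a topologically independent subset of size $\kappa$;
\item[(iii)] every topological group with an absolutely Cauchy summable set of size $\kappa$ contains a direct sum of $\kappa$-many non-trivial groups;
\item[(iv)] every topological group with an absolutely summable set of size $\kappa$ contains a direct product of $\kappa$-many non-trivial groups;
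\item[(v)] every complete group with an absolutely summable set of size $\kappa$ contains a product of two non-trivial groups;
\item[(vi)] every precompact group with an absolutely summable set of size $\kappa$ contains a product of two non-trivial groups.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (i)$\to$(ii) is Corollary \ref{sets}~(ii) with $\lambda=\cont$. By Fact \ref{DSS:fact}, (ii) implies both (iii) and (iv), and each of these implies both (v) and (vi). Finally, (v)$\to$(i) follows from Theorem \ref{complete:example}, and (vi)$\to$(i) from Proposition \ref{precompact:example}.
\end{proof}

\begin{corollary}
Let $\kappa>\cont$. If a continuous homomorphism $f:\prod_{i\in I}G_i\to G$ is non-trivial on $\kappa$-many factors, then $G$ contains a direct product of $\kappa$-many non-trivial groups.
\end{corollary}

\begin{proof}
In each of these factors choose $x_i$ with $f(x_i)\ne0$. The set of all $f(x_i)$ is absolutely summable by Fact \ref{DSS:fact}~(iii). Every neighbourhood of $0$ contains $f(x_i)$ for all but finitely many $i$, so $i\mapsto f(x_i)$ is finite-to-one and this set has size $\kappa$. Now apply Theorem \ref{threshold}.
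\end{proof}

For a wide class of complete groups, the groups $\Z_p$ are the only obstruction, whatever the cardinal. The proof uses Pontryagin duality and the structure theory of divisible groups, for which we refer to \cite{HR}; its last paragraph is a standard argument about compact groups.

\begin{theorem}\label{dichotomy}
Let $G$ be a complete group in which every cyclic subgroup is discrete or precompact. For an infinite cardinal $\kappa$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ has an absolutely Cauchy summable set of size $\kappa$;
\item[(ii)] either $G$ contains a direct product of $\kappa$-many non-trivial groups, or $\kappa=\omega$ and $G$ contains $\Z_p$ for some prime $p$.
\end{itemize}
\end{theorem}

\begin{proof}
(ii)$\to$(i) Use Fact \ref{DSS:fact}~(iii) in the first case and the set $\{p^n:n\in\N\}$ in the second.

(i)$\to$(ii) Let $A\subseteq G\setminus\{0\}$ be absolutely Cauchy summable of size $\kappa$. Passing to a subset, we may assume that the groups $\hull{a}$, $a\in A$, are either all discrete or all precompact. In the discrete case $A$ has a topologically independent subset of size $\kappa$, by Corollary \ref{sets}~(ii) if $\kappa>\omega$ and by \cite[Theorem 5.4]{DSS}, quoted in the Introduction, if $\kappa=\omega$. Then Fact \ref{DSS:fact} gives the required product.

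In the precompact case, $\hull{A}$ is a continuous homomorphic image of the precompact group $\bigoplus_{a\in A}\hull{a}$, so its closure $K$ is compact. Let $X$ be the discrete dual of $K$. Since $\T$ has no small subgroups, each element of $X$ vanishes at all but finitely many points of $A$. As $X$ separates points, it cannot be generated by fewer than $\kappa$ elements.

Suppose that $\kappa>\omega$. Using its divisible hull, embed $X$ in a direct sum $\bigoplus_{i\in I}D_i$ of countable groups, taken here with the discrete topology. We may assume that each $D_i$ is non-trivial and that $X$ projects onto it. Then $|I|\ge\kappa$, and the dual homomorphism $\prod_{i\in I}\widehat{D_i}\to K$ is continuous and injective on each factor. The images $H_i$ of the factors thus form an absolutely Cauchy summable family of non-trivial compact metrizable groups. Theorem \ref{lambda:pieces} gives a direct set $J$ of size at least $\kappa$. The closure of $\kal{J}(S_J)$ in $K$ is a copy of $\prod_{i\in J}H_i$.

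Suppose that $\kappa=\omega$. Choose a free subgroup $Y$ of $X$ with $X/Y$ torsion. The torsion group $T=X/2Y$ is infinite, since otherwise $Y$, and then $X$, would be finitely generated. The group $\bigoplus_pT/pT$ is a quotient of $T$ and a direct sum of groups of prime order. If it is infinite, its dual is an infinite product of non-trivial groups contained in $K$. Otherwise there is a finite subgroup $F$ of $T$ with $F+pT=T$ for all primes $p$. Then $T/F$ is a non-trivial divisible torsion group, so it maps onto a Pr\"ufer group, whose dual is a copy of some $\Z_p$ in $K$.
\end{proof}

\begin{remark}\label{BPR:remark}
A cyclic subgroup of a locally compact group is either infinite and discrete or precompact \cite[Theorem 9.1]{HR}. Hence Theorem \ref{dichotomy} applies to all closed subgroups of products of locally compact groups.

By \cite[Theorem 8.1]{DSS}, a metric group has an infinite absolutely Cauchy summable set exactly when it has small subgroups, that is, when each neighbourhood of $0$ contains a non-trivial subgroup. So the case $\kappa=\omega$ of Theorem \ref{dichotomy} is a group version of the Bessaga--Pe\l czy\'nski--Rolewicz theorem. Its hypothesis on cyclic subgroups cannot be dropped: the Polish group of Theorem \ref{complete:example} has small subgroups, yet contains no $\Z_p$ and no product of two non-trivial groups.
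\end{remark}

\section{Direct sums and products in topological vector spaces}
\label{sec:tvs}

Let $A$ be an absolutely Cauchy summable set of non-zero vectors in a real topological vector space. By \cite[Proposition 9.2~(i)]{DSS}, every neighbourhood of $0$ contains $\rhull{A\setminus F}$ for some finite $F$. In other words, the family of lines $\{\rhull{a}:a\in A\}$ is absolutely Cauchy summable. Its Kalton maps are the {\em linear Kalton maps\/} $\lkal{B}:\bigoplus_{b\in B}\rhull{b}\to\rhull{A}$ of \cite{DSS}. Thus, for this family, a set $B\subseteq A$ is direct when $(r_b)\mapsto\sum_{b\in B}r_bb$ is a topological isomorphism of $\R^{(B)}$ onto $\rhull{B}$.

\begin{theorem}\label{tvs:decomposition}
Let $A$ be an absolutely Cauchy summable set of non-zero vectors in a topological vector space.
\begin{itemize}
\item[(i)] $A$ is a union of countably many sets $B$ for which $\lkal{B}$ is a topologically isomorphic embedding.
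\item[(ii)] If $A$ is linearly independent, then it is a union of two such sets.
\item[(iii)] If $A$ is infinite, then it contains such a set of size $|A|$.
\end{itemize}
\end{theorem}

\begin{proof}
Lines are metrizable, so (i) follows from Theorem \ref{lambda:pieces}. A finite linearly independent set is direct, because a finite-dimensional space has only one Hausdorff vector topology. Hence (ii) follows from Theorem \ref{two:pieces} with $\lambda=\omega$.

(iii) A finite-dimensional subspace has no small subgroups, so it contains only finitely many points of $A$. Therefore a maximal linearly independent subset of $A$ has size $|A|$. So does one of the two parts into which (ii) divides it.
\end{proof}

\begin{remark}
Both numbers are optimal. The set $\{je_n:1\le j\le n\}\subseteq\R^{(\N)}$ is absolutely Cauchy summable and is not a finite union of linearly independent sets. A single set does not suffice in (ii) by \cite[Example 10.3]{DSS}.
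\end{remark}

\begin{corollary}\label{tvs:corollary}
Let $E$ be a topological vector space and $\kappa$ an infinite cardinal.
\begin{itemize}
\item[(i)] $E$ has a subspace isomorphic to $\R^{(\kappa)}$ if and only if it has an absolutely Cauchy summable set of size $\kappa$.
\item[(ii)] $E$ contains the group $\Z^\kappa$ if and only if it has an absolutely summable set of size $\kappa$.
\item[(iii)] $E$ has a subspace isomorphic to $\R^\kappa$ if and only if it has a subset $A$ of size $\kappa$ such that the finite partial sums of $\sum_{a\in A}r_aa$ converge in $E$ for every choice of real numbers $r_a$.
\end{itemize}
\end{corollary}

\begin{proof}
The unit vectors give the ``only if'' parts. Conversely, in all three cases the given set is absolutely Cauchy summable. By Theorem \ref{tvs:decomposition}~(iii), it has a subset $B$ of size $\kappa$ for which $(r_b)\mapsto\sum_{b\in B}r_bb$ embeds $\R^{(B)}$ in $E$. This proves (i). The embedding extends to an embedding of $\R^B$ in the completion of $E$, which sends $(r_b)$ to the limit of the finite partial sums of $\sum_{b\in B}r_bb$. The extension maps $\Z^B$ into $E$ in case (ii), and $\R^B$ into $E$ in case (iii).
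\end{proof}

Item (iii) can also be derived from the classical minimality of powers of $\R$ among Hausdorff vector topologies. Perneck\'a and Sp\v{e}v\'ak \cite{PS} obtained $\R^{(\kappa)}$ as the span of any copy of $\Z^{(\kappa)}$, that is, from a set as in (i) which is in addition topologically independent.

By Theorem \ref{tvs:decomposition}~(ii), the span of an absolutely Cauchy summable set is always the algebraic direct sum of two subspaces of the form $\R^{(I)}$. Our last theorem, which answers \cite[Question 9.8]{DSS}, shows that it need not be of this form itself.

\begin{theorem}\label{span}
For a cardinal $\kappa$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\kappa\le\omega$;
\item[(ii)] for every absolutely Cauchy summable set $A$ of size $\kappa$ in a topological vector space, $\rhull{A}$ is topologically isomorphic to $\R^{(I)}$ for some set $I$;
\item[(iii)] for every such $A$, the space $\rhull{A}$ is topologically isomorphic to a subspace of $\R^{(I)}$ for some set $I$.
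\end{itemize}
\end{theorem}

\begin{proof}
We shall use twice that a continuous linear functional vanishes at all but finitely many points of an absolutely Cauchy summable set. This holds because $\R$ has no small subgroups.

(i)$\to$(ii) We may assume that $E=\rhull{A}$ is infinite-dimensional. Let $V$ be a closed neighbourhood of $0$ in $E$. For some finite $F\subseteq A$, the closure $N$ of $\rhull{A\setminus F}$ lies in $V$. The set $V+N\subseteq V+V$ is the preimage of a neighbourhood of $0$ in the finite-dimensional Hausdorff space $E/N$. It follows that $E$ carries the weak topology induced by its dual $E'$; in particular, $E'$ separates points. By the opening observation, $E'$ has countable dimension.

We now use Mackey's biorthogonalization \cite{Mac} to get Hamel bases $\{b_n:n\in\N\}$ of $E$ and $\{u_n:n\in\N\}$ of $E'$ with $u_m(b_n)=\delta_{mn}$. Fix spanning sequences of $E$ and $E'$, and suppose that $b_j,u_j$ are defined for $j<n$. If $n$ is even, let $x$ be the first term of the sequence in $E$ outside the span of these $b_j$. Put $b_n=x-\sum_{j<n}u_j(x)b_j$, choose $u\in E'$ with $u(b_n)=1$, and put $u_n=u-\sum_{j<n}u(b_j)u_j$. If $n$ is odd, do the same with the roles of $E$ and $E'$ exchanged. The resulting functionals $u_n$ induce the topology of $E$, so $x\mapsto(u_n(x))_{n\in\N}$ is a topological isomorphism of $E$ onto $\R^{(\N)}$.

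(ii)$\to$(iii) is immediate.

(iii)$\to$(i) Suppose that $\kappa$ is uncountable. Let $Q$ be the quotient of $\R^\kappa$ by the closed line of constant functions, and let $q:\R^\kappa\to Q$ be the quotient map. The vectors $a_\alpha=q(e_\alpha)$, $\alpha<\kappa$, are distinct and form an absolutely Cauchy summable set $A$. For every $X\subseteq\kappa$, with characteristic function $1_X$, we have
\begin{equation}\label{eq:sums}
\sum_{\alpha\in F}a_\alpha\to q(1_X)\quad\text{in }Q,\text{ as }F\text{ runs over the finite subsets of }X.
\end{equation}

Assume that $x\mapsto(u_i(x))_{i\in I}$ is a linear topological embedding of $\rhull{A}$ in $\R^{(I)}$. Each set $F_i=\{\alpha:u_i(a_\alpha)\ne0\}$ is finite. Since $q(1_\kappa)=0$, it follows from \eqref{eq:sums} that
\begin{equation}\label{eq:zero}
\sum_{\alpha\in F_i}u_i(a_\alpha)=0\quad\text{for all }i\in I.
\end{equation}
Each $\alpha$ belongs to only finitely many $F_i$, because the image of $a_\alpha$ has finite support. Start from one point of $\kappa$ and, in $\omega$ steps, adjoin all sets $F_i$ that meet the set built so far. This produces a non-empty countable $X\subseteq\kappa$ such that every $F_i$ is contained in $X$ or disjoint from it.

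For this $X$, each $u_i$ is eventually zero on the net in \eqref{eq:sums}, by \eqref{eq:zero}. Since the $u_i$ induce the topology of $\rhull{A}$, that net converges to $0$. Hence $q(1_X)=0$, that is, $1_X$ is constant. This contradicts $\emptyset\ne X\ne\kappa$.
\end{proof}

\end{document}
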